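\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hl}{\mathbb{H}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Is}{I^{\#}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
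\DeclareMathOperator{\im}{im}

\begin{document}

\title[Donaldson series and almost-rational plumbings]{Donaldson series and the instanton homology of almost-rational plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alfieri, Baldwin, Dai, and Sivek that the lattice homology of an almost-rational plumbing is the even part of the framed instanton homology of its boundary. The proof uses the relative Donaldson series to turn linear functionals on Floer homology into Laurent polynomials. Beyond formal properties of the theory, it needs only Floer's exact triangle and the Fintushel--Stern blow-up formula. In particular, it does not use the Baldwin--Sivek decomposition of cobordism maps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The framed instanton homology $\Is(Y)$ of a closed 3-manifold \cite{KM11, Scaduto} is hard to compute from its definition. Kronheimer and Mrowka predicted that it agrees with the Heegaard Floer group $\HFhat(Y;\C)$ \cite[Conjecture 7.24]{KM10}. Alfieri, Baldwin, Dai, and Sivek \cite{ABDS} confirmed this for boundaries of almost-rational plumbings, by identifying the even part of $\Is$ with a version of the lattice homology of Ozsv\'ath--Szab\'o \cite{OS03} and N\'emethi \cite{Nemethi}. The purpose of this paper is to give a simpler proof of their theorem.

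The proof in \cite{ABDS} is an induction on framings. Its foundation is Baldwin and Sivek's decomposition theorem for cobordism maps \cite[Theorem 1.16]{BS}, a relative form of the structure theorem for Donaldson invariants. It has four further ingredients: adjunction relations for spheres, whose proof involves an adjunction inequality and the Floer homology of surgeries on $T_{2,5}$; a surgery exact sequence for lattice homology; the invariance of lattice homology under blowing down; and N\'emethi's computation of the lattice cohomology of rational graphs.

We keep the induction and replace what supports it. Pairing the relative Donaldson series of the plumbing with a linear functional on $\Is$ gives a power series with one variable $x_v$ for each vertex $v$. Three observations then suffice.
\begin{enumerate}
\item A sphere of square $-p$ has the same neighborhood as a sum of $p$ exceptional spheres. Expanding the product $\prod_{i=1}^p\sinh(x+y_i)$ therefore gives all of the adjunction relations we need at once. It also shows that our series are finite sums of exponentials, so no decomposition theorem is required.
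\item Two of the maps in the exact triangle become ``multiply by $\sinh(x_v)$'' and ``set $x_v=0$''. Cancelling $\sinh(x_v)$ in an integral domain takes the place of the lattice exact sequence. Blow-downs occur only in an injectivity statement in which lattice homology plays no part.
\item For rational graphs, all that is needed is an upper bound on the dimension of lattice homology, and this has a brief proof from the definition of rationality.
\end{enumerate}

Several of the ideas have precedents. The inductive scheme is due to Ozsv\'ath--Szab\'o \cite{OS03} and N\'emethi \cite[Theorem 8.3]{Nemethi}, and was carried over to instanton homology in \cite{ABDS}; our choice of bundles also comes from \cite{ABDS}. Studying Donaldson invariants by means of spheres built from exceptional spheres goes back to Fintushel and Stern \cite{FS}, and relations for general spheres can be found in Wieczorek's work \cite{Wieczorek}. The lens space calculation of \cite[Section 4]{ABDS} performs the same blow-ups as our Lemma~\ref{lem:sphere}, one at a time. The bound in (3) is a consequence of \cite[Theorem 6.3]{Nemethi}. Our direct proof of it uses the paths of characteristic vectors from \cite[Section 3]{OS03} and a comparison argument in the manner of Laufer \cite{Laufer}.

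Later work approaches these manifolds through larger theories. Li and Ye \cite{LY} treat Seifert fibered spaces of nonzero orbifold degree using a surgery formula built on sutured instanton homology. A very recent preprint \cite{Sutured} announces that sutured instanton and sutured Heegaard Floer homology are isomorphic in general; see also \cite{BLSY}. We have not examined its proof. Combined with N\'emethi's work, that result would imply the abstract isomorphisms below. We use none of these papers.

\subsection{Statement of results}
Let $Y_\Gamma$ be the boundary of the plumbing along a negative-definite forest $\Gamma$, and let $\Hl(\Gamma)$ be the lattice homology of \cite{ABDS}. Definitions are recalled in Sections~\ref{sec:plumbings} and~\ref{sec:construction}. We prove \cite[Theorem 1.1]{ABDS}:

\begin{theorem}\label{thm:main}
For every almost-rational plumbing forest $\Gamma$, there is an isomorphism
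\[ T\colon \Hl(\Gamma)\xrightarrow{\ \cong\ } \Is_\even(Y_\Gamma). \]
\end{theorem}

The map $T$ sends a characteristic vector to the corresponding coefficient of the Donaldson series. The same proof shows that the particular map defined in \cite{ABDS} is an isomorphism; see Remark~\ref{rem:BS}. As in \cite{ABDS}, comparing with N\'emethi's calculation of Heegaard Floer homology gives the following.

\begin{corollary}\label{cor:HF}
For every almost-rational plumbing forest $\Gamma$, the $\Z/2\Z$-graded vector spaces $\Is(Y_\Gamma)$ and $\HFhat(Y_\Gamma;\C)$ are isomorphic.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:background} states the results from gauge theory that we quote. Section~\ref{sec:lattice} describes the dual of lattice homology as a space of Laurent polynomials, and Section~\ref{sec:adjunction} shows that the Donaldson series lies in this space. Section~\ref{sec:surgery} expresses the exact triangle in terms of series. Theorem~\ref{thm:main} and Corollary~\ref{cor:HF} are proved in Section~\ref{sec:proof}.

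\section{Background}\label{sec:background}

\subsection{Framed instanton homology}
We work over $\C$. Let $Y$ be an oriented rational homology sphere and $\lambda\subset Y$ an oriented multicurve. Then $\Is(Y,\lambda)$ is the $2$-eigenspace of $\mu(\pt)$ on the instanton homology of $(Y\#T^3,\lambda\cup\gamma)$, where $\gamma$ is a circle factor of $T^3$. It is finite-dimensional and $\Z/2\Z$-graded, and up to isomorphism it depends on $\lambda$ only through its mod $2$ homology class. We identify $\Is(S^3)$ with $\C$, in even degree. By \cite[Corollary 1.4]{Scaduto},
\begin{equation}\label{eq:euler}
\dim \Is_\even(Y,\lambda)-\dim \Is_\odd(Y,\lambda)=|H_1(Y;\Z)|.
\end{equation}

\subsection{Cobordism maps and Donaldson series}
Our cobordisms $W\colon Y_0\to Y_1$ are connected, have $b_1(W)=0$, and have rational homology spheres as ends. A \emph{decoration} on $W$ is an oriented surface $\nu$ joining the multicurves at the ends. It specifies the determinant line bundle, and determines a map $\Is(W,\nu)$. As usual, we suppress the framed arc along which $[0,1]\times T^3$ is attached. We also suppress homology orientations, since overall signs will not matter. Because $H^1(Y_i;\Z)=0$, isomorphisms of line bundles over the ends are unique up to homotopy, so only the class $c\in H^2(W;\Z)$ dual to $\nu$ is relevant.

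\begin{convention}\label{conv}
Every cobordism starting at $S^3$ carries a \emph{characteristic} decoration, meaning that $c$ reduces to $w_2(W)$. If we cut it into pieces, these carry the restrictions of $c$. Oriented 3-manifolds are spin, so each group $\Is(Y,\lambda)$ that occurs is isomorphic to $\Is(Y)$. We omit decorations from the notation, and every assertion about a cobordism from $S^3$ is made for all of its characteristic decorations.
\end{convention}

Cutting down moduli spaces by $\mu(h)^n$, for $h\in H_2(W;\C)$, defines the relative Donaldson invariants $D_W(h^n)$; see \cite{Donaldson} and \cite[Section 5]{BS}. They commute with $\mu(\pt)$, and so give maps $\Is(Y_0)\to\Is(Y_1)$. We assemble them into the formal power series
\[
F_W(h)=e^{-h\cdot h/2}\sum_{n\ge 0}\frac{D_W(h^n)}{n!},
\]
with coefficients in $\Hom(\Is(Y_0),\Is(Y_1))$. We use only the following known properties of this series.
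\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The constant term of $F_W$ is $\Is(W)$. All coefficients have degree $b^+(W)$ modulo $2$.
\item\label{D2} If $W\cup W'$ is a composite, $h\in H_2(W;\C)$, and $h'\in H_2(W';\C)$, then
\[ F_{W\cup W'}(h+h')=\pm F_{W'}(h')\circ F_W(h). \]
\item\label{D3} If $P=([0,1]\times S^3)\#\CPb$, with exceptional class $E$, then $F_P(sE)=\pm\sinh(s)$.
\end{enumerate}
The degree in \ref{D1} is given by \cite[Proposition 7.1]{Scaduto}, as $\mu(h)$ has even degree. Property \ref{D2} is the gluing formula. Property \ref{D3} is the Fintushel--Stern blow-up formula \cite{FS} for $c(E)$ odd and $\mu(\pt)=2$; for its validity on cobordisms, see \cite[Section 5.1]{BS} or Remark~\ref{rem:K3}.

If $W$ starts at $S^3$, we regard $F_W$ as having coefficients in $\Is(Y_1)$. In this case $W\#\CPb=P\cup W$, so
\begin{equation}\label{eq:blowup}
F_{W\#\CPb}(h+sE)=\pm\sinh(s)\,F_W(h).
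\end{equation}

\begin{remark}\label{rem:K3}
Property \ref{D3} already follows from the blow-up formula for closed manifolds. Let $X$ be an elliptic K3 surface, decorated by a section. The boundary of a neighborhood of a regular fiber is the decorated $T^3$ that defines $\Is(S^3)$. Blow up in a collar of this $T^3$. By the gluing formula, the scalar $D_P(e^{sE})$ is the ratio of the closed invariants $D_{X\#\CPb}\big((1+\frac{\pt}{2})e^{sE}\big)$ and $D_X(1+\frac{\pt}{2})$. The latter is $\pm1$ (see \cite{KM95}), and the ratio is $\pm e^{-s^2/2}\sinh(s)$ by \cite{FS}.
\end{remark}

\subsection{The surgery exact triangle}
We quote Floer's theorem in the form proved in \cite[Theorem 2.1 and Section 3]{Scaduto}. An exposition in terms of decorations is given in \cite[Section 2.3]{ABDS}.

\begin{theorem}[\cite{Floer, Scaduto}]\label{thm:triangle}
Let $J\subset Y-\lambda$ be a framed knot with meridian $m$. There is an exact triangle
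\[
\Is(Y,\lambda)\xrightarrow{\ A\ }\Is(Y_0(J),\lambda\cup m)\xrightarrow{\ B\ }\Is(Y_1(J),\lambda)\xrightarrow{\ C\ }\Is(Y,\lambda)
\]
whose maps are induced by decorated 2-handle cobordisms $W_A$, $W_B$, and $W_C$. The union $W_A\cup W_B$ is the blow-up of the trace of $1$-surgery on $J$, decorated by the cylinder over $\lambda$ together with the exceptional sphere. The manifold $W_C$ is that trace with its orientation reversed.
\end{theorem}

\subsection{Plumbings}\label{sec:plumbings}
Let $\Gamma$ be a finite forest, possibly empty, in which each vertex $v$ has a framing $-p_v\in\Z$. Write $d(v)$ for the valency of $v$, and $w\sim v$ if $w$ is adjacent to $v$. Removing a ball from the plumbed 4-manifold gives a cobordism $W_\Gamma\colon S^3\to Y_\Gamma$. The vertices, viewed as embedded spheres, form a basis of $H_2(W_\Gamma;\Z)$. We have $v\cdot v=-p_v$, while distinct vertices pair to $1$ if adjacent and to $0$ otherwise. All of our forests will be negative-definite.

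Let $\Char(\Gamma)$ be the set of homomorphisms $k\colon H_2(W_\Gamma;\Z)\to\Z$ with $k(v)\equiv p_v \pmod 2$ for all $v$. For $z\in H_2(W_\Gamma;\Z)$, put $z^*(h)=z\cdot h$. The translations $k\mapsto k+2z^*$ divide $\Char(\Gamma)$ into $|H_1(Y_\Gamma;\Z)|$ \emph{orbits}. Write $z\geq0$ if all coefficients of $z$ are nonnegative, and define $K\in\Char(\Gamma)$ by $K(v)=p_v-2$.

\begin{definition}[\cite{Nemethi}]
A negative-definite forest is \emph{rational} if $K(z)+z\cdot z\leq-2$ for every nonzero $z\ge0$. It is \emph{almost-rational} if it is rational or can be made so by lowering the framing of one vertex.
\end{definition}

Given a vertex $v$, let $\Gamma-v$ be the result of deleting it, and let $\Gamma_-$ be the result of lowering its framing by one. Both operations preserve negative-definiteness. They also preserve rationality: this is clear for the first, and the second changes $K(z)+z\cdot z$ by $n-n^2\le 0$, where $n$ is the coefficient of $v$ in $z$.

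We now apply Theorem~\ref{thm:triangle} to these forests. Represent a given characteristic class $c$ on $W_\Gamma$ by meridional disks of the attaching link, and let $\lambda$ be their boundary. Take $J\subset Y_{\Gamma-v}$ to be the attaching circle of $v$, with framing $-p_v-1$. Then
\begin{equation}\label{eq:cobordisms}
W_{\Gamma-v}\cup W_A=W_{\Gamma_-},\qquad W_{\Gamma_-}\cup W_B\cong W_\Gamma\#\CPb.
\end{equation}
Here $W_B$ is a $(-1)$-framed handle attached along a meridian of $v$, and the diffeomorphism is given by sliding $v$ over this handle. For a suitable orientation of $E$, it sends the vertex $v$ of $\Gamma_-$ to $v+E$, and every other vertex to itself. The decoration on $W_\Gamma\#\CPb$ is $c\pm E^*$, with a sign independent of $c$. This is characteristic, and as $c$ varies it restricts to every characteristic class on $W_{\Gamma_-}$. Thus we may prescribe the decoration on either $W_\Gamma$ or $W_{\Gamma_-}$.

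Write $M(\Gamma)=M_\even(\Gamma)\oplus M_\odd(\Gamma)$ for the dual space of $\Is(Y_\Gamma)$. Transposing the triangle gives an exact sequence
\begin{equation}\label{eq:triangle}
M(\Gamma-v)\xrightarrow{\ C^*\ }M(\Gamma)\xrightarrow{\ B^*\ }M(\Gamma_-)\xrightarrow{\ A^*\ }M(\Gamma-v).
\end{equation}
The cobordisms $W_A$ and $W_B$ are negative-definite, while $b^+(W_C)=1$. By \ref{D1}, the maps $A^*$ and $B^*$ are even and $C^*$ is odd.

\section{Lattice homology}\label{sec:lattice}

\subsection{Lattice homology and Laurent polynomials}\label{sec:construction}

\begin{definition}[{\cite[Definition 3.1]{ABDS}}]
The \emph{lattice homology} $\Hl(\Gamma)$ is the complex vector space with a generator $\langle k\rangle$ for each $k\in\Char(\Gamma)$ and the following relations for each vertex $v$:
\begin{enumerate}[label=(\Roman*)]
\item $\langle k\rangle=0$ if $|k(v)|>p_v$;
\item $\langle k\rangle=(-1)^{p_v}\langle k+2v^*\rangle$ if $k(v)=p_v$.
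\end{enumerate}
\end{definition}

In \cite{ABDS} the spheres are oriented so that adjacent vertices pair to $-1$. This gives the same space, since replacing $v$ by $-v$ leaves the set of relations unchanged. By (I), only finitely many $\langle k\rangle$ are nonzero.

Introduce coordinates $h=\sum_v x_v v$ on $H_2(W_\Gamma;\C)$, and set
\[ t_v=e^{x_v},\qquad t^k=e^{k(h)}=\prod_v t_v^{k(v)}. \]
This embeds the Laurent polynomials in the $t_v$ in the ring of formal power series in the $x_v$. The map $\alpha\mapsto\sum_k\alpha(\langle k\rangle)\,t^k$ identifies the dual of $\Hl(\Gamma)$ with a space of Laurent polynomials, which we call $\Lp(\Gamma)$.

Adding $2v^*$ to $k$ multiplies $t^k$ by $t_v^{-2p_v}\prod_{w\sim v}t_w^2$. Relations (I) and (II) therefore say that a Laurent polynomial $f$ lies in $\Lp(\Gamma)$ if and only if, for every vertex $v$ and with $p=p_v$,
\begin{gather}
f=f_{-p}\,t_v^{-p}+f_{-p+2}\,t_v^{-p+2}+\dots+f_p\,t_v^{p},\quad\text{with each $f_j$ independent of $t_v$,}\label{eq:I}\\
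f_{-p}=(-1)^p f_p\prod_{w\sim v}t_w^2.\label{eq:II}
\end{gather}
We use the same variables for $\Gamma$, $\Gamma_-$, and $\Gamma-v$.

\begin{lemma}\label{lem:multiply}
If $f\in\Lp(\Gamma)$, then $\sinh(x_v)f\in\Lp(\Gamma_-)$.
\end{lemma}

\begin{proof}
Multiply $f$ by $2\sinh(x_v)=t_v-t_v^{-1}$. At a vertex other than $v$, all coefficients in \eqref{eq:I} acquire the same factor, so both conditions persist. At $v$, the extreme terms become $f_p\,t_v^{p+1}$ and $-f_{-p}\,t_v^{-p-1}$, so both conditions hold with $p+1$ in place of $p$.
\end{proof}

\subsection{The map to framed instanton homology}
Abbreviate $F_{W_\Gamma}$ to $F_\Gamma$. Define a linear map $\Phi_\Gamma$ from $M(\Gamma)$ to the power series in the $x_v$ by
\[ \Phi_\Gamma(\varphi)=\varphi\circ F_\Gamma. \]
The following is proved in Section~\ref{sec:adjunction}.

\begin{proposition}\label{prop:adjunction}
For every negative-definite forest $\Gamma$, the image of $\Phi_\Gamma$ is contained in $\Lp(\Gamma)$.
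\end{proposition}

Equivalently, $F_\Gamma$ is a finite sum $\sum_k t^k\,T(k)$ whose coefficients $T(k)\in\Is(Y_\Gamma)$ obey (I) and (II). They have even degree by \ref{D1}. We thus obtain a linear map
\[ T\colon\Hl(\Gamma)\to\Is_\even(Y_\Gamma),\qquad \langle k\rangle\mapsto T(k), \]
whose transpose is $\Phi_\Gamma\colon M_\even(\Gamma)\to\Lp(\Gamma)$.

\section{The adjunction relations}\label{sec:adjunction}

For $p\geq1$, let $R_p\subset\C[[x]]$ be the $p$-dimensional space with basis
\[
e^{px}+(-1)^pe^{-px}\qquad\text{and}\qquad e^{(p-2r)x}\quad(1\le r\le p-1).
\]

\begin{lemma}\label{lem:sphere}
If $\Delta_p$ is a single vertex $v$ with framing $-p$, and $x=x_v$, then $\im\Phi_{\Delta_p}=R_p$.
\end{lemma}

\begin{proof}
We have $Y_{\Delta_1}=S^3$, and \eqref{eq:triangle} gives $\dim M(\Delta_{p+1})\le\dim M(\Delta_p)+1$. Hence $\dim M(\Delta_p)\le p$, and it suffices to show that $R_p\subset\im\Phi_{\Delta_p}$.

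Blow up $[0,1]\times S^3$ at $p$ points, and tube the exceptional spheres together to form a sphere $v=E_1+\dots+E_p$ of square $-p$. Join it to the incoming end by an arc. A neighborhood of the end, the arc, and the sphere is a copy of $W_{\Delta_p}$. Its complement is a cobordism $Z\colon Y_{\Delta_p}\to S^3$ with
\[ H_2(Z;\C)=v^\perp=\Big\{y=\sum y_iE_i \ :\ \sum y_i=0\Big\}. \]
Any characteristic class $c$ on $W_{\Delta_p}$ extends to one on the blow-up, because $c(v)$ is a sum of $p$ odd integers. By \ref{D2} and \ref{D3},
\begin{align*}
\pm F_Z(y)\circ F_{\Delta_p}(xv)&=\prod_{i=1}^p\sinh(x+y_i)\\
&=2^{-p}\Big(e^{px}+(-1)^pe^{-px}+\sum_{r=1}^{p-1}(-1)^r\sigma_r(y)\,e^{(p-2r)x}\Big),
\end{align*}
where $\sigma_r(y)$ is the $r$th elementary symmetric function of $e^{-2y_1},\dots,e^{-2y_p}$.

These $p$ numbers are arbitrary subject to having product $1$, so $(\sigma_1,\dots,\sigma_{p-1})$ takes every value in $\C^{p-1}$. Thus $1,\sigma_1,\dots,\sigma_{p-1}$ are linearly independent entire functions of $y$. It follows that the Taylor coefficients in $y$ of the right-hand side span $R_p$. On the other hand, each Taylor coefficient of $F_Z(y)$ is a linear functional on $\Is(Y_{\Delta_p})$, so each Taylor coefficient in $y$ of the left-hand side lies in $\im\Phi_{\Delta_p}$.
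\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adjunction}]
Let $f=\Phi_\Gamma(\varphi)$. Fix a vertex $v$ and put $p=p_v$. Attaching the handle for $v$ first, we write $W_\Gamma=W_{\Delta_p}\cup W'$, where $H_2(W';\C)=v^\perp$. For $y\in v^\perp$, property \ref{D2} gives
\[ f(xv+y)=\pm\big(\varphi\circ F_{W'}(y)\big)\circ F_{\Delta_p}(xv). \]
By Lemma~\ref{lem:sphere},
\begin{equation}\label{eq:coefficients}
\text{every Taylor coefficient in $y$ of $f(xv+y)$ belongs to $R_p$.}
\end{equation}
In particular, with $\partial_v=\partial/\partial x_v$,
\[ (\partial_v+p)(\partial_v+p-2)\cdots(\partial_v-p)\,f=0. \]
We have one such equation for each vertex. On their common solution space, the operators $\partial_v$ commute and are diagonalizable, and every joint eigenvector is a multiple of some $t^k$. So $f$ is a Laurent polynomial satisfying \eqref{eq:I} at every vertex.

The coefficient of $e^{jx}$ in $f(xv+y)$ is the restriction of $f_j\,t_v^j$ to $v^\perp$. Hence \eqref{eq:coefficients} implies that $f_{-p}\,t_v^{-p}=(-1)^pf_p\,t_v^p$ on $v^\perp$. This hyperplane has equation $px_v=\sum_{w\sim v}x_w$. On it, $t_v^{2p}=\prod_{w\sim v}t_w^2$, and the variables other than $x_v$ are coordinates. This proves \eqref{eq:II}.
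\end{proof}

\section{The exact triangle in terms of series}\label{sec:surgery}

Fix a negative-definite forest $\Gamma$ and a vertex $v$. Applying \ref{D2} and \eqref{eq:blowup} to the two decompositions in \eqref{eq:cobordisms}, we find
\[ A\circ F_{\Gamma-v}=\pm F_{\Gamma_-}\big|_{x_v=0},\qquad B\circ F_{\Gamma_-}=\pm\sinh(x_v)\,F_\Gamma. \]
For the second formula, recall that $\sum_w x_ww\in H_2(W_{\Gamma_-};\C)$ becomes $\sum_w x_ww+x_vE$ in $W_\Gamma\#\CPb$. Therefore, for $\psi\in M(\Gamma_-)$ and $\varphi\in M(\Gamma)$,
\begin{equation}\label{eq:AB}
\Phi_{\Gamma-v}(A^*\psi)=\pm\Phi_{\Gamma_-}(\psi)\big|_{x_v=0},\qquad
\Phi_{\Gamma_-}(B^*\varphi)=\pm\sinh(x_v)\,\Phi_\Gamma(\varphi).
\end{equation}

\begin{lemma}\label{lem:divide}
Suppose that $\Phi_{\Gamma-v}$ is injective, and that $\Phi_{\Gamma_-}(\psi)=\sinh(x_v)f$ for some power series $f$. Then $\psi=B^*\varphi$ for some $\varphi$ with $\Phi_\Gamma(\varphi)=\pm f$. If $\psi$ is even, then $\varphi$ may be chosen even.
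\end{lemma}

\begin{proof}
The first formula in \eqref{eq:AB} gives $\Phi_{\Gamma-v}(A^*\psi)=0$, so $A^*\psi=0$. By exactness, $\psi=B^*\varphi$ for some $\varphi$. Since $B^*$ preserves the grading, we can take $\varphi$ even if $\psi$ is. Now cancel $\sinh(x_v)$ in the second formula.
\end{proof}

This provides the starting point for the main induction.

\begin{lemma}\label{lem:base}
If $p_v>d(v)$ for every vertex $v$ of $\Gamma$, then $\Phi_\Gamma$ is injective.
\end{lemma}

\begin{proof}
Such forests are negative-definite, by diagonal dominance. We induct on the number of vertices. For the empty forest, $W_\Gamma$ is a product and the claim is clear. Otherwise, choose $v$ with $d(v)\le1$. For $j\geq 1$, let $\Gamma[j]$ be $\Gamma$ with the framing of $v$ changed to $-j$.

Blowing down $v$ gives $W_{\Gamma[1]}\cong W_{\Gamma'}\#\CPb$, where $\Gamma'$ is obtained by deleting $v$ and raising the framing of its neighbor, if any, by one. Both $\Gamma'$ and $\Gamma-v$ satisfy the hypothesis of the lemma, so $\Phi_{\Gamma'}$ and $\Phi_{\Gamma-v}$ are injective. Moreover, $\Gamma[1]$ is negative-definite, and hence so is every $\Gamma[j]$.

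By \eqref{eq:blowup}, $\Phi_{\Gamma[1]}$ is injective. Lemma~\ref{lem:divide} with $f=0$ shows that if $\Phi_{\Gamma[j]}$ is injective, then so is $\Phi_{\Gamma[j+1]}$. Since $\Gamma=\Gamma[p_v]$, we are done.
\end{proof}

\section{The isomorphism theorem}\label{sec:proof}

\subsection{Rational plumbings}
Rationality enters through the following estimate.

\begin{lemma}\label{lem:bound}
If $\Gamma$ is rational, then $\dim\Hl(\Gamma)\le|H_1(Y_\Gamma;\Z)|$.
\end{lemma}

\begin{proof}
Let $S$ be the finite set of $k$ with $\langle k\rangle\ne0$. A \emph{move} replaces $k$ by $k+2v^*$, where $v$ is a vertex with $k(v)=p_v$. Moves and their inverses preserve $\langle k\rangle$ up to sign, and so preserve $S$. A sequence of moves never revisits a vector, since the intersection form is nondegenerate.

Starting in $S$ and moving for as long as possible, we reach a vector of $S$ with $k(v)\le K(v)$ for all $v$. Call such a vector \emph{terminal}. An inverse move at $v$ is available when $k(v)=-p_v$, so moving backwards we likewise reach a vector with $k(v)\ge-K(v)$ for all $v$. The terminal vectors span $\Hl(\Gamma)$, so it suffices to show that each orbit contains at most one.

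Let $a$ and $b$ be terminal vectors in the same orbit. Then $b$ is reached by moves from some $b_0$ with $b_0(v)\ge-K(v)$ for all $v$. Write $b_0=a+2(z_+-z_-)^*$, where $z_+,z_-\geq0$ have disjoint supports. Since $z_+\cdot z_-\ge0$,
\[
-K(z_+)\ \le\ b_0(z_+)\ =\ a(z_+)+2\,z_+\cdot z_+-2\,z_+\cdot z_-\ \le\ K(z_+)+2\,z_+\cdot z_+.
\]
Thus $K(z_+)+z_+\cdot z_+\ge0$, and rationality forces $z_+=0$. So $b_0$ has the form $a-2z^*$ with $z\ge0$.

Moves preserve this form. Indeed, if $k=a-2z^*$ with $z\geq 0$ and $k(v)=p_v$, then $2\,z\cdot v=a(v)-p_v<0$. Hence $v$ has positive coefficient in $z$, and $k+2v^*=a-2(z-v)^*$ with $z-v\ge0$. We conclude that $b=a-2z^*$ with $z\ge0$. Exchanging $a$ and $b$ gives $-z\geq 0$ as well, so $a=b$.
\end{proof}

Call $\Gamma$ \emph{good} if $\Phi_\Gamma\colon M_\even(\Gamma)\to\Lp(\Gamma)$ is an isomorphism, or equivalently if $T$ is.

\begin{lemma}\label{lem:count}
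If $\Gamma$ is rational and $\Phi_\Gamma$ is injective on $M_\even(\Gamma)$, then $\Gamma$ is good and $M_\odd(\Gamma)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:adjunction}, Lemma~\ref{lem:bound}, and \eqref{eq:euler},
\[
\dim M_\even(\Gamma)\le\dim\Lp(\Gamma)\le|H_1(Y_\Gamma;\Z)|=\dim M_\even(\Gamma)-\dim M_\odd(\Gamma).\qedhere
\]
\end{proof}

\subsection{Almost-rational plumbings}
It remains to raise framings.

\begin{lemma}\label{lem:raise}
Let $v$ be a vertex of a negative-definite forest $\Gamma$. If $\Gamma-v$ is rational and good, and $\Gamma_-$ is good, then $\Gamma$ is good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, $M_\odd(\Gamma-v)=0$. In particular, $\Phi_{\Gamma-v}$ is injective. Since $C^*$ is odd, \eqref{eq:triangle} also shows that $B^*$ embeds $M_\even(\Gamma)$ in $M_\even(\Gamma_-)$. The second formula in \eqref{eq:AB} then shows that $\Phi_\Gamma$ is injective on $M_\even(\Gamma)$.

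Now let $f\in\Lp(\Gamma)$. By Lemma~\ref{lem:multiply}, $\sinh(x_v)f$ lies in $\Lp(\Gamma_-)$, so it equals $\Phi_{\Gamma_-}(\psi)$ for an even $\psi$. By Lemma~\ref{lem:divide}, $f$ is the image of an element of $M_\even(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every almost-rational forest $\Gamma$ is good, by induction on the number of vertices. The empty forest is good. In general, lower the framing of a suitable vertex until the forest is rational, and then lower any framings necessary to achieve $p_v>d(v)$ for all $v$. The resulting forest is rational, and it is good by Lemmas~\ref{lem:base} and~\ref{lem:count}.

Undo these changes one unit at a time, in reverse order. At each step, deleting the vertex whose framing is being raised leaves a subforest of a rational forest. This subforest is rational, and it is good by the inductive hypothesis. Lemma~\ref{lem:raise} therefore applies at every step, and $\Gamma$ is good.
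\end{proof}

\begin{remark}\label{rem:BS}
The map $T^\#$ of \cite[Section 3.2]{ABDS} is defined using the summands $\Is(W;k)$ of \cite[Theorem 1.16]{BS}, indexed by $k\in\Hom(H_2(W;\Z),\Z)$. It sends $\langle k\rangle$ to $\Is(W_\Gamma;k)(1)$, for a decoration which meets each sphere $v$ in $p_v$ points and is thus characteristic. Finitely many summands are nonzero, they have the parity of $\Is(W)$, and their sum is $\Is(W)$. The composite $\Is(W';k')\circ\Is(W;k)$ is the sum of the summands of $W\cup W'$ whose indices restrict to $k$ and $k'$. The nonzero summands of $P$ are those with $k(E)=\pm1$, and they equal $\frac12$ and $-\frac12$ in some order. These facts say that the series $\sum_k e^{k(h)}\Is(W;k)$ satisfies \ref{D1}--\ref{D3}. Our proof therefore applies with this series in the role of $F_W$, and shows that $T^\#$ is well-defined and is an isomorphism.
\end{remark}

\subsection{Comparison with Heegaard Floer homology}
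For Corollary~\ref{cor:HF} only, we need N\'emethi's calculation. Following \cite{OS03}, let $\Hl^+(\Gamma)$ be the $\Z[U]$-module of finitely supported functions $\alpha\colon\Char(\Gamma)\to\Z[U,U^{-1}]/U\Z[U]$ such that, for all $k$ and $v$ and with $2n=k(v)-p_v$,
\[
U^n\alpha(k+2v^*)=\alpha(k)\ \text{ if } n\ge0,\qquad \alpha(k+2v^*)=U^{-n}\alpha(k)\ \text{ if } n\le0.
\]

\begin{theorem}[{\cite[Theorem 8.3]{Nemethi}}]\label{thm:nemethi}
For an almost-rational tree $\Gamma$, the $\Z[U]$-module $\HF^+(-Y_\Gamma)$ is supported in even degree and is isomorphic to $\Hl^+(\Gamma)$.
\end{theorem}

We also use standard properties of $\HFhat$ from \cite{OS04}. For a rational homology sphere, its Euler characteristic is $|H_1|$ and its rank is independent of orientation. It satisfies a K\"unneth formula for connected sums, and it fits into an exact triangle with $U\colon\HF^+\to\HF^+$.

\begin{proof}[Proof of Corollary~\ref{cor:HF}]
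The two theories have the same Euler characteristic. By Theorem~\ref{thm:main}, it is therefore enough to prove that
\begin{equation}\label{eq:HF}
\dim\HFhat_\even(Y_\Gamma;\C)=\dim\Hl(\Gamma).
\end{equation}
Suppose first that $\Gamma$ is a tree. Theorem~\ref{thm:nemethi} and the exact triangle identify $\HFhat_\even(-Y_\Gamma)$ with the kernel of $U$ on $\Hl^+(\Gamma)$. This kernel consists of the $\Z$-valued functions which obey (I), and obey (II) without its sign. Choose a base point $k_0$ in each orbit, and multiply the value at $k_0+2z^*$ by $(-1)^{z\cdot z}$. This restores the sign in (II), so the kernel has rank $\dim\Hl(\Gamma)$, and \eqref{eq:HF} follows.

In general, $Y_\Gamma$ is a connected sum and $\Hl(\Gamma)$ is a tensor product over the components of $\Gamma$. All components are almost-rational, and all but at most one are rational. For a rational component, \eqref{eq:HF} and Lemma~\ref{lem:bound} force $\HFhat_\odd$ to vanish over $\C$. The K\"unneth formula now gives \eqref{eq:HF} for $\Gamma$.
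\end{proof}

\end{document}
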